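# Minimax-Regret Auctions under an Equity Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who knows only upper bounds on the bidders' values must give a minority group at least γ times the allocation of the remaining bidders. Wang, Koçyiğit and Rujeerapaiboon (2025) designed a mechanism whose worst-case regret is within a numerically computed factor 1.31 of the optimum when all values lie in $[0,\bar v]$. We close this gap for every γ when there are at least ten minority bidders, and for every number of bidders when γ ≤ 2/5. In both cases the optimal regret is exactly $\bar v/e$, and closed-form mechanisms attain it. This formula fails for a single minority bidder and γ ≥ 1, a case that we also solve exactly. Finally, we give an explicit mechanism that is within a factor 1.08 of the optimum for identical supports and within 1.7 for arbitrary supports.

## 1. Introduction

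Public sellers often reserve part of what they sell for a target group of firms, and they often have little data about the bidders. Wang, Koçyiğit and Rujeerapaiboon (2025), henceforth WKR, combined these two features. Their seller minimizes worst-case regret while ensuring that, at every bid profile, the minority group receives at least γ times as much as the majority group.

Let $A$ and $B$ be the largest possible minority and majority values, and let $n$ be the number of minority bidders. WKR prove that the optimal regret satisfies
$$\mathrm{REG}^\star\ \ge\ \frac1e\max\Big\{A,\frac{B}{1+\gamma}\Big\},\tag{1}$$
and they bound the regret of one particular mechanism. The ratio of their two bounds tends to one as γ tends to zero or infinity. It reaches about 1.31 when $A=B$, and it can exceed 3.7 in general. We are not aware of any later improvement.

Our results are the following.

- **Exact optimum.** If $B\le A$ and $n\ge10$, then $\mathrm{REG}^\star=A/e$ for every γ. The same holds for every $n$ if $\gamma\le\max\{2/5,\ ne^{1/n-1}-1\}$ (Theorem 3). This is the minimax regret of the problem without an equity constraint.
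- **A single minority bidder.** If $n=1$, $A=B$ and $\gamma\ge1$, then $\mathrm{REG}^\star>A/e$. One ordinary differential equation determines the optimal regret, an optimal mechanism and a worst-case distribution (Theorem 4).
- **All instances.** We strengthen (1), and we give a mechanism whose worst-case regret never exceeds that of WKR's mechanism. Its approximation factor is below 1.08 if $B\le A$ and below 1.7 always (Corollary 1). A factor $1+\epsilon$ is achievable with a linear program whose size does not depend on the number of bidders (Proposition 2).

Outside the ranges of Theorems 3 and 4, and in particular for $B>A$, we do not determine $\mathrm{REG}^\star$ exactly.

**Related Literature.** Bergemann and Schlag (2008) obtained the value $\bar v/e$ for one buyer. Koçyiğit et al. (2024) extended it to auctions, using a second-price auction with a random reserve. Pai and Vohra (2012) and Fallah et al. (2024) impose group constraints in expectation under a known prior.

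When the equity constraint binds, two bidders are served jointly, as with a public good. We therefore draw on Zhang (2022), who solved a robust two-agent public good problem. His solution has an additively separable provision rule with linear and logarithmic pieces, and a worst-case density proportional to $(v_1+v_2)^{-3}$ under which weighted virtual values vanish. Sections 3.2 and 4.2 adapt these ideas to bidders who also compete with each other. The free shares in Lemma 2 resemble the rebates of Bailey (1997) and Cavallo (2006), but are paid in kind.

**Organization.** Section 2 states the model. Section 3 treats arbitrary supports, and Section 4 presents the optimal mechanisms. Proofs are in Appendix A.

**Notation.** We write $t^+=\max\{t,0\}$ and $\rho(t)=\log\max\{t,1\}$. We also set $a=\gamma/(1+\gamma)$ and $b=1/(1+\gamma)$.

## 2. Problem Formulation

One item is offered to two nonempty groups $\mathcal I^{\min}$ and $\mathcal I^{\rm maj}$. Bidder $i$ has a private value $v_i\in[0,\bar v_i]$, where $\bar v_i>0$. A mechanism consists of bounded Borel allocations $q_i\ge0$ and payments $m_i$. It is *feasible* if it is dominant-strategy incentive compatible and ex-post individually rational, and if at every profile
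$$\sum_i q_i\le1,\qquad \sum_{i\in\mathcal I^{\min}}q_i\ \ge\ \gamma\sum_{i\in\mathcal I^{\rm maj}}q_i .$$

Let $x\in[0,A]$ and $y\in[0,B]$ be the highest minority and majority values, and put $\ell=ax+by$. The best equitable revenue in hindsight is
$$W(x,y)=\max\{x,\ell\}=ax+b\max\{x,y\},$$
and we write $\bar\ell=W(A,B)$. The regret at a profile is $W-\sum_i m_i$. The infimum of the worst-case regret over feasible mechanisms is $\mathrm{REG}^\star$. Dividing all values and payments by $r$ divides the regret by $r$, so we often rescale to make the target regret equal to one.

### Preliminaries

**Lemma 1 (Myerson 1981).** *A mechanism is incentive compatible if and only if each $q_i$ is non-decreasing in $v_i$ and*
$$m_i(\mathbf v)=v_iq_i(\mathbf v)-\int_0^{v_i}q_i(t,\mathbf v_{-i})\,dt+m_i(0,\mathbf v_{-i}).$$
*It is then individually rational if and only if $m_i(0,\mathbf v_{-i})\le0$.*

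Our mechanisms use $m_i(0,\mathbf v_{-i})=0$. For bounded Borel functions $\alpha(x,y)$ and $\beta(x,y)$, define
$$u=\int_0^x\alpha(t,y)\,dt,\qquad m_\alpha=x\alpha-u,\qquad m_\beta=y\beta-\int_0^y\beta(x,t)\,dt,\qquad R=m_\alpha+m_\beta .$$
The pair $(\alpha,\beta)$ is a *rule* if both functions are nonnegative, α is non-decreasing in $x$, and β is non-decreasing in $y$. Its regret is $W-R$. Along a row (fixed $y$) we have $dm_\alpha=x\,d\alpha$, and along a column (fixed $x$) we have $dm_\beta=y\,d\beta$.

**Lemma 2 (Reduction).** *(i) Suppose that a rule satisfies*
$$\alpha+\beta\le1,\qquad \beta\le b,\qquad \alpha+(n-1)\frac ux\ \ge\ \gamma\beta,\tag{2}$$
*where $u/x$ means $\alpha(0,y)$ at $x=0$. Then some feasible mechanism earns at least $R(x,y)$ at every profile.*

*(ii) Every feasible mechanism induces a rule with $\alpha+\beta\le1$ and $\beta\le b$ whose worst-case regret is no larger. If $n=1$, this rule also satisfies $\alpha\ge\gamma\beta$.*

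The mechanism in (i) gives α and β to the highest bidders of the two groups, breaking ties by index. It divides any shortfall $(\gamma\beta-\alpha)^+$ equally among the other minority bidders, free of charge.

## 3. Worst-Case Regret for Arbitrary Supports

### 3.1. A Stronger Lower Bound

The second term of (1) is never the optimal regret.

**Theorem 1 (Lower Bound).** *If $B\ge A$, then*
$$\mathrm{REG}^\star\ \ge\ \frac1e\Big(bB+aA\,e^{-(1-1/e)/\gamma}\Big).$$

### 3.2. The Best Proportional Mechanism and Its Regret

Call a rule *proportional* if, for some function π, it equals $\pi\cdot(a,b)$ for $x<y$ and $\pi\cdot(1,0)$ for $x\ge y$. Such a rule satisfies (2) if and only if $\pi\le1$. WKR's mechanism corresponds to $\pi=(1+\log(W/\bar\ell))^+$.

We choose π differently. Let
$$\psi(y)=\int_1^y\min\{b,1/t\}\,dt,\qquad d(z)=z^{-b}\int_1^z\big(a+\min\{bt,1\}\big)t^{b-1}dt\quad(1\le z\le z^\star),$$
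where $z^\star$ is the first point at which the last expression equals γ. Define
$$f(x)=\begin{cases}a(x-1)&x\le1,\\ d(x)-\psi(x)&1\le x\le z^\star,\\ f(z^\star)&x\ge z^\star,\end{cases}$$
and extend $d=f+\psi$ beyond $z^\star$. Let $D(z)=d(z)-\log z$ for $z\ge1$ and $D(z)=0$ otherwise. Set
$$\pi(x,y)=\begin{cases}(f(x)+\psi(y))^+&x<y,\\ \rho(x)+D(y)&x\ge y.\end{cases}\tag{3}$$

**Proposition 1.** *Formula (3) defines a proportional rule with*
$$R=(W-1)^++\varepsilon(\min\{x,y\}),\qquad\text{where}\quad \varepsilon(z)=b\int_0^z\rho(t/z^\star)\,dt .$$

Let $r^\circ$ be the least $r$ such that $\pi\le1$ on $[0,A/r]\times[0,B/r]$.

**Theorem 2 (Upper Bound).** *The proportional rule given by $\pi(x/r^\circ,y/r^\circ)$ yields a feasible mechanism with worst-case regret at most $r^\circ$. No proportional rule satisfying (2), including that of WKR, has a smaller worst-case regret.*

### 3.3. Approximation Ratio

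**Corollary 1 (Approximation Factor).** *If $B\le A$, then $r^\circ\le e^{-0.925}A<1.08\,\mathrm{REG}^\star$. In every instance,*
$$r^\circ\le\frac{\bar\ell}2\le\frac{5e}8\,\mathrm{REG}^\star<1.7\,\mathrm{REG}^\star .$$

For comparison, take $B=(1+\gamma)A$ and let $\gamma\to\infty$. The factor in Corollary 1 of WKR is then asymptotically at least $2e\log2\approx3.77$.

If a closed form is not required, the factor can be brought arbitrarily close to one.

**Proposition 2.** *For every instance and every $\epsilon>0$, a feasible mechanism with worst-case regret at most $(1+\epsilon)\mathrm{REG}^\star$ can be obtained from one linear program whose size is bounded in terms of ε alone.*

## 4. Exact Regret Minimization

### 4.1. Optimal Mechanisms with Regret $A/e$

**Theorem 3 (Optimal Regret).** *Let $B\le A$. Then $\mathrm{REG}^\star=A/e$, and this value is attained, in each of the following cases:*

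*(i) $\gamma\le2/5$, with $n$ arbitrary;*

*(ii) $\gamma\le ne^{1/n-1}-1$;*

*(iii) $n\ge10$, with γ arbitrary.*

We describe the optimal rules on $[0,e]^2$, in units where $A=e$.

**Rule (i).** Let $\phi(t)=(t-7/4)/8$ on $[7/4,5/2]$ and $\phi(t)=0$ elsewhere. Put
$$h(t)=\int_0^t\frac{\phi(s)}{s^2}\,ds,\qquad g(t)=h(t)+\frac{\phi(t)}t .$$
Start from rule (3), and let $w=\max\{x,y\}$. When $\min\{x,y\}\ge1$, add $\phi(w)$ to the lower bidder's share and subtract $g(w)$ from the higher bidder's share. At a tie, the minority bidder counts as the higher one.

**Rule (ii).** Let $\hat x=e^{1-1/n}$ and $v=\min\{\hat x,\max\{y,1\}\}$, and put
$$\sigma(y)=\log v-\frac{v-1}{\hat x}-\frac{\gamma\rho(y)}n.$$
Set
$$(\alpha,\beta)=\begin{cases}\big(\tfrac an\rho(y)+a\rho(x)+b(\rho(x)-\rho(y))^+,\ \ b\rho(y)\big)&x\le\hat x,\\[2pt] \big(\rho(x)-b\sigma(y),\ \ b(\rho(y)-\rho(x))^+\big)&x>\hat x.\end{cases}$$

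**Rule (iii).** For $n\ge10$ we have $ne^{1/n-1}-1\ge10e^{-0.9}-1>3$. Case (ii) therefore covers $\gamma\le3$, and we may assume $b\le1/4$. Let $\Phi(z)=z-\frac43z^3$ on $[0,1/2]$ and $\Phi(z)=1/3$ for $z\ge1/2$. Put
$$\eta=\max\Big\{x,\frac{1-ax}b\Big\},\qquad \zeta=\Big(1-\frac1x\Big)^+,\qquad z=a-\frac{1-bt}x,\qquad \kappa=(1-bt)\Phi'(z).$$
For $y\le\eta$, set $(\alpha,\beta)=(\rho(x),0)$. For $y>\eta$, set
$$\alpha=\rho(x)-bx\Phi(\zeta)+b\int_\eta^y\Big(\Phi(z)+\frac\kappa x\Big)dt,\qquad \beta=bx\Phi(\zeta)+b\int_\eta^y\frac{1-\kappa}t\,dt .$$

### 4.2. The Optimal Mechanism for a Single Minority Bidder

Theorem 3 cannot be extended to all $n$ and γ. Fix $y_1\in(1,1+\gamma)$ and put
$$x_1=\frac{1-by_1}a,\qquad L=e\,x_1^ay_1^b,\qquad Q(x,y)=a\log\frac x{x_1}+b\log\frac y{y_1}.$$
The strict AM–GM inequality gives $L<e$. Let $y=\eta(x)$ solve
$$\frac{dy}{dx}=\frac{y^2\,Q(x,y)}{\ell\,\big(\ell\min\{y,1+\gamma\}-x\big)},\qquad \eta(x_1)=y_1.\tag{4}$$
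Call $y_1$ *balanced* if $L>x_1$, $\eta(x)>x$ on $[x_1,L)$, and $\eta(L)=L$.

**Theorem 4 (Single Minority Bidder).** *Let $n=1$, $A=B$ and $\gamma\ge1$. A balanced $y_1$ exists, and*
$$\mathrm{REG}^\star=A/L>A/e .$$

In units where $A=L$, an optimal rule is the following. For $x\le x_1$, put $\eta(x)=(1-ax)/b$ and $F(x)=a(x-1)$. For $x\ge x_1$, let $F(x)$ be the value of $xQ/\ell-\psi(y)$ at $y=\eta(x)$. Let ξ be the inverse of η on $[x_1,L]$.

- On $\mathcal P=\{y>\eta(x)\}$, set $(\alpha,\beta)=p\cdot(a,b)$, where $p=F(x)+\psi(y)$.
- On $\mathcal S=\{y>y_1,\ x\ge\xi(y)\}$, set $(\alpha,\beta)=\big(Q(x,\max\{x,y\}),0\big)$.
- For $y\le y_1$, set $\beta=0$ and $\alpha=\int_0^x t^{-1}\,\partial_t(W(t,y)-1)^+\,dt$.
- Elsewhere, allocate nothing.

The curve η acts as a bid preference: for $x<y\le\eta(x)$, the majority bidder has the highest bid but receives nothing.

## Appendix A. Proofs

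### Proof of Lemma 2

(i) If $n\ge2$, each losing minority bidder receives $s(x,y)=(\gamma\beta-\alpha)^+/(n-1)$. By (2) and the monotonicity of α, we have $s\le u/x\le\alpha$. If $n=1$, there is no shortfall. In both cases the minority group receives $\max\{\alpha,\gamma\beta\}$, and the total allocation is $\max\{\alpha+\beta,\beta/b\}\le1$.

Consider a minority bidder whose highest minority rival bids $z$. While losing, she receives the constant $s(z,y)\le\alpha(z,y)$ and pays nothing. When she wins with bid $x$, she receives $\alpha(x,y)$. Her allocation is therefore monotone, and as the winner she pays
$$x\alpha(x,y)-\big[zs(z,y)+u(x,y)-u(z,y)\big]\ \ge\ m_\alpha(x,y).$$
If she has no rival, she pays exactly $m_\alpha$. The same argument with $s=0$ applies to the majority bidders.

(ii) Keep one bidder with the largest support in each group, and set all other values to zero. By Lemma 1, the allocations of these two bidders form a rule, and the total revenue is at most $R$. The stated inequalities follow from feasibility. ∎

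### Proof of Theorem 1

Let $\theta=1-1/e$ and $x_0=Ae^{-1-\theta/\gamma}$. Draw $x$ and $y$ independently, with $\mathbb P(x\ge t)=x_0/t$ on $[x_0,A]$ and $\mathbb P(y\ge t)=B/(et)$ on $[B/e,B]$. Take any rule from Lemma 2(ii).

Since $m_\alpha/x^2=\partial_x(u/x)$, we have $\mathbb E[m_\alpha\mid y]=x_0\alpha(A,y)-u(x_0,y)$. The analogous identity holds for $m_\beta$. Hence
$$\mathbb E R\le\mathbb E\big[A\,\mathbb I_{\{x=A\}}\alpha+B\,\mathbb I_{\{y=B\}}\beta\big].$$
If $y<B$, the integrand is at most $A\,\mathbb I_{\{x=A\}}$. If $y=B$, it is at most $bB+aA\,\mathbb I_{\{x=A\}}$, because $B\ge A$. Thus $\mathbb ER\le bB/e+ax_0+b\theta x_0$.

On the other hand, $\mathbb EW\ge\mathbb E\ell=2bB/e+2ax_0+b\theta x_0$. The expected regret is therefore at least $bB/e+ax_0$. ∎

The next identity serves both Proposition 1 and Theorem 4. It does not assume that the allocation is monotone.

**Lemma 3.** *Let $x_1\in(0,1]$, and let η and $F$ be continuous and piecewise $C^1$. Suppose that $\eta(x)=(1-ax)/b$ and $F(x)=a(x-1)$ for $x\le x_1$, and that η is increasing for $x\ge x_1$. Put $p=F(x)+\psi(y)$. Let $(\alpha,\beta)=p\cdot(a,b)$ on $\mathcal P=\{y>\eta(x)\}$, let $\beta=0$ off $\mathcal P$, and let $\alpha=0$ where $W\le1$. Then on $\mathcal P$,*
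$$R=\ell-1+\int_{x_1}^{\max\{x,x_1\}}\big(\ell F'+bp\,\eta'-a\big)\,dt,$$
*where the integrand is evaluated at $(t,\eta(t))$. If α jumps to $\ell p/x$ where a row leaves $\mathcal P$ on the right, then $R$ is continuous along the row at that point.*

*Proof.* On $\mathcal P$,
$$m_\alpha=a\int_{(1-by)^+/a}^x tF'(t)\,dt,\qquad m_\beta=b\eta\,p(x,\eta)+b\int_\eta^y t\psi'(t)\,dt .$$
Hence $\partial_yR=b(1-by)^++b\min\{by,1\}=b$. Also $\partial_xR=\ell F'+bp\eta'$, evaluated at $(x,\eta(x))$. For $x\le x_1$, both $R$ and $\ell-1$ vanish as $y\downarrow\eta(x)$. This proves the formula.

At the right exit, $m_\beta$ falls from $byp$ to zero, while $m_\alpha$ rises by $\ell p-axp=byp$. ∎

### Proof of Proposition 1

Differentiating $d$ gives
$$zf'(z)=(a-bd(z))^+\qquad(z\ge1).\tag{5}$$
So $f$ and ψ are non-decreasing, and (3) defines a rule.

Since $f'\le a$ and $\psi'\le b$, we have $d(z)\le z-1$, and hence $z^\star\ge1+\gamma$. On $[1,z^\star]$,
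$$zD'=b\big(\min\{z-1,\gamma\}-d\big)\ge0,$$
and $D$ is constant beyond $z^\star$. Consequently $D\ge0$ and $z^\star\le e^\gamma$, and $d(z)=\gamma+\log(z/z^\star)$ for $z\ge z^\star$.

Apply Lemma 3 with $x_1=1$, $F=f$ and $\eta(x)=x$ for $x\ge1$. By (5), the integrand is $(bd-a)^+=b\rho(t/z^\star)$. This proves the claim on $\mathcal P$. For $x\ge y>1$, the claim follows from continuity at the diagonal and $\partial_xR=1$. At all remaining points, $R=(x-1)^+=(W-1)^+$. ∎

We record two consequences. First, $\psi'(t)\le1/t$ gives
$$\pi\le\rho(\max\{x,y\})+D(\min\{x,y\}).\tag{6}$$
Second, inserting $d(z)\ge\log z$ into the formula for $D'$ gives
$$D(e^\tau)\le\int_0^\tau\big(\min\{be^s,1\}-b(1+s)\big)\,ds\qquad(0\le\tau\le\log z^\star).\tag{7}$$

### Proof of Theorem 2

The first claim follows from Proposition 1, Lemma 2 and rescaling.

For the second, let $\tilde\pi\le1$ define a proportional rule with regret at most $r$, and rescale so that $r=1$. Put $\Delta=(\pi-\tilde\pi)^+$ on the part of the box where $\min\{x,y\}\le z^\star$.

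Wherever $\pi>0$ in this set, we have $W>1$ and $R=W-1\le\tilde R$. The revenue of a proportional rule is $\pi W-\int_0^x\alpha-\int_0^y\beta$. Therefore
$$\Delta(x,y)\le\int_0^x\Delta(t,y)\,dt+\int_0^y\Delta(x,t)\,dt .$$
The finite number $M=\sup\Delta e^{-3(x+y)}$ thus satisfies $M\le2M/3$. Hence $\Delta=0$, and $\pi\le1$ on this set.

If $\min\{x,y\}>z^\star$, lowering the smaller coordinate to $z^\star$ leaves π unchanged. So $\pi\le1$ on the whole box, which means that $r\ge r^\circ$. ∎

### Proof of Corollary 1

Let $E=1+\tau+\tau^2/2$. In (7), bound the minimum by $be^s$ for $s\le\log E$ and by one afterwards. This gives $D(e^\tau)\le\tau-\log E$. The bound extends to all $\tau\ge0$, since its right side increases and $D$ is constant beyond $z^\star$.

For $\tau=0.925$ we have $E>2.35>e^{0.85}$. By (6), $\pi\le2\tau-0.85=1$ on $[0,e^\tau]^2$. Together with (1) and $e^{0.075}<1.08$, this proves the first claim.

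Next, $f(x)\le a(x-1)$ and $\psi(y)\le b(y-1)$ imply $\pi\le(W-1)^+$. Hence $r^\circ\le\bar\ell/2$.

If $B\le A$, then $\bar\ell=A\le e\,\mathrm{REG}^\star$. If $B\ge A$, put $t=1/\gamma$ and $\theta=1-1/e$. Theorem 1 gives
$$\bar\ell\le e\,\mathrm{REG}^\star+A\,\frac{1-e^{-\theta t}}{1+t}.$$
The fraction is at most $1/4$, because the minimum of $e^{-\theta t}+t/4$ is $(1+\log4\theta)/(4\theta)>0.76$. By (1), $\bar\ell\le\frac54e\,\mathrm{REG}^\star$. ∎

### Proof of Proposition 2

Let $K$ be a positive integer. Restrict each value to the multiples of $\bar v_i/K$, so that minimizing worst-case regret becomes a linear program. Extend its allocation by rounding bids down, and charge the payments of Lemma 1.

Incentive compatibility and individual rationality on the grid imply that the extension is monotone. They also imply that its payments are at least the grid payments. Rounding lowers $W$ by at most $\bar\ell/K$, so the regret exceeds the value of the program by at most $\bar\ell/K$.

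If $n\le K$, solve this program for the minority bidders and one majority bidder with support $[0,B]$. Its value is at most $\mathrm{REG}^\star$. Apply the result to the highest majority bid, as in Lemma 2.

If $n>K$, solve the two-bidder program with allocation constraints $\alpha+\beta\le1$ and $\beta\le b$. By Lemma 2(ii), its value is at most $\mathrm{REG}^\star$. The rule $(1-1/n)(\alpha,\beta)+(1/n,0)$ satisfies (2) and loses at most $\bar\ell/n$ in revenue.

In both cases the regret is at most $\mathrm{REG}^\star+2\bar\ell/K$. By Corollary 1, it suffices to take $K\ge5e/(2\epsilon)$. ∎

### Proof of Theorem 3

By (1) and Lemma 2, it suffices to show that each pair in Section 4.1 is a rule that satisfies (2) and $R\ge W-1$ on $[0,e]^2$.

**Case (i).** Here $b\ge5/7$ and $z^\star\le e^{0.4}<3/2$. The integrand in (7) is nonnegative on $[0,\gamma]$. Integrating it over this interval gives, with $k=\log(1+\gamma)$,
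$$D\le\sinh k-k\le\tfrac{12}{35}-\log\tfrac75<0.0064 .$$
We also have $h(5/2)=\frac18\big(\log\frac{10}7-\frac3{10}\big)\in(0.007,0.0071)$, as well as $\phi\le3/32$ and $g<0.05$. Moreover $(th)'=g$. The function $g$ has derivative $1/(8t)$ on $(7/4,5/2)$, jumps down at $5/2$, and is otherwise locally constant.

*Monotonicity.* The lower bidder's extra share appears when her bid reaches one and then stays constant. At the diagonal, her share jumps by at least $bd(w)-\phi(w)-g(w)$. This is nonnegative, because $\phi=g=0$ for $w\le7/4$ and $bd(w)\ge\frac57\log\frac74>0.39$ otherwise. For $w\ge7/4$, the higher bidder's original share has slope at least $b/w>1/(8w)$.

*Constraints.* For $x<y$, the modification raises α and lowers β, so $\alpha\ge\gamma\beta$. For $x\ge y$, we have $\beta>0$ only if $x>7/4$. In that case $\alpha\ge\log\frac74-0.05>\beta\ge\gamma\beta$.

By (6), the total allocation is at most one if $\min\{x,y\}<1$. Otherwise it is at most
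$$\log w+0.0064+(1-1/w)\phi(w)-h(w).$$
For $w\le5/2$, this is below $0.917+0.0064+0.057<1$. For $w>5/2$, it is below $1+0.0064-0.007<1$. Since $\alpha\ge\gamma\beta$ and $\alpha+\beta\le1$, condition (2) holds.

*Revenue.* Let $z=\min\{x,y\}\ge1$. The lower bidder pays an extra $\phi(w)$. The higher bidder's payment changes by
$$-wg(w)-(z-1)\phi(z)+\int_z^wg=-\phi(w)-(z-1)\phi(z)-zh(z).$$
By Proposition 1, we therefore need $(z-1)\phi(z)+zh(z)\le\varepsilon(z)$.

On $[3/2,5/2]$, concavity gives $\log(2t/3)\ge(t-3/2)/2$, so $\varepsilon(z)\ge\frac5{28}(z-3/2)^2$. For $z=7/4+s$ with $0\le s\le3/4$, the bound $g'\le1/14$ yields
$$(z-1)\phi(z)+zh(z)\le\frac{s(s+3/4)}8+\frac{s^2}{28}\le\frac5{28}\Big(s+\frac14\Big)^2 .$$
For $z<7/4$, the left side vanishes. For $z>5/2$, it is at most $0.0071e<5/28\le\varepsilon(z)$.

**Case (ii).** As a function of $\rho(y)\in[0,1]$, σ is concave. Its endpoint values are $0$ and $e^{1/n-1}-(1+\gamma)/n\ge0$. Hence $\sigma\ge0$.

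At $\hat x$, the function α jumps up by $b(v-1)/\hat x$. All other monotonicity requirements are immediate.

For $x\le\hat x$,
$$R=a(x-1)^++b(\max\{x,y\}-1)^+\ge W-1 .$$
The jump raises $m_\alpha$ from $a(\hat x-1)+b(\hat x-v)$ to $\hat x-1$. So for $x>\hat x$, we have $R=x-1+b(y-x)^+=W-1$.

For $x\le\hat x$, the total allocation is at most $a(1/n+\log\hat x)+b=1$. For $x>\hat x$, it is at most $\max\{\rho(x),\rho(y)\}\le1$. Clearly $\beta\le b$. Finally, $\alpha\ge u/x\ge a\rho(y)/n$ and $\gamma\beta\le a\rho(y)$, which completes (2).

**Case (iii).** Where $y\le\eta$, we have $\beta=0$ and (2) is trivial. For $t\in[\eta,e]$, the definition of $z$ gives
$$\zeta\le z<a,\qquad z-\zeta\le b(t-1),\qquad z\le1-1/t<2/3,\qquad 0\le\kappa\le1-bt .\tag{8}$$

*Revenue.* Let $U(x)=\int_0^x\rho$. The function $U(x)+bx\int_\eta^{\max\{y,\eta\}}\Phi(z)\,dt$ is continuous, vanishes near $x=0$, and has $x$-derivative α. It therefore equals $u$. For $y>\eta$ we obtain
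$$m_\alpha=(x-1)^+-bx^2\Phi(\zeta)+b\int_\eta^y\kappa\,dt,\qquad m_\beta=bx^2\Phi(\zeta)+b\int_\eta^y(1-\kappa)\,dt .$$
Hence $R=(x-1)^++b(y-\eta)^+=(W-1)^+$ everywhere.

*Monotonicity.* The function β is non-decreasing in $y$ because $\kappa\le1$. The only jump of α along a row is upward, at $x=y$. It remains to show that $\partial_xm_\alpha\ge0$ for $y>\eta$. With $Z=a-(1-by)/x$, a change of variables gives
$$b\int_\eta^y\kappa\,dt=x^2\int_\zeta^Z(a-z)\Phi'(z)\,dz .$$
Both $x^2$ and $Z$ increase with $x$, which settles $x<1$. For $x>1$, dropping their nonnegative contributions gives
$$\partial_xm_\alpha\ge1-2bx\Phi(\zeta)-\Phi'(\zeta)/x .$$
This is at least $1-\zeta-1/x=0$ for $x\le2$, and at least $1-x/6>0$ for $x\ge2$.

*The constraint $\alpha+\beta\le1$.* Since $x\le t$, (8) gives
$$\Phi(z)+\frac\kappa x+\frac{1-\kappa}t\le z+\frac{1-bt}x+b=1 .$$
Using $b\le1/t$ and $\eta\ge\max\{x,1\}$, we get $\alpha+\beta\le\rho(x)+\log(y/\eta)\le\log y\le1$.

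*The constraint $\beta\le b$.* For $x\le1$, this follows from $\eta\ge1$. For $x>1$, we must show that
$$E:=x\Phi(\zeta)-\log x\ \le\ \int_x^e\frac\kappa t\,dt .$$
For $x\in[2,e]$, we have $E=x/3-\log x<0$. For $x\le2$, we have $\zeta\le1/2$ and
$$\frac Ex=\frac{\zeta^2}2-\frac76\zeta^3+\sum_{k\ge4}\frac{\zeta^k}{k(k-1)}\le\frac{11}{10}\zeta^2\Big(\frac5{11}-\zeta\Big),$$
because the sum is at most $\zeta^3(1/24+1/40)$. So we may assume $\zeta\le5/11$, that is, $x\le11/6$. Then $x\zeta\le5/6$, and hence $E\le\zeta(5/11-\zeta)$.

On $[x,4x/3]\subset[x,e]$ we have $z\le\zeta+(t-x)/(4x)$. Since $\Phi'(z)=(1-4z^2)^+$,
$$\frac\kappa t\ge(1+2\zeta)\Big(\frac1t-\frac14\Big)\Big(1-2\zeta-\frac{t-x}{2x}\Big).$$
The last two factors decrease in $t$. Chebyshev's integral inequality therefore gives
$$\int_x^e\frac\kappa t\,dt\ge(1+2\zeta)\Big(\log\frac43-\frac x{12}\Big)\Big(\frac{11}{12}-2\zeta\Big)\ge\frac{1+2\zeta}4\Big(\frac5{11}-\zeta\Big)\ge E .$$
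The middle step uses $\log\frac43-\frac{11}{72}>\frac18$.

*Equity.* Let $\omega(z)=1-\Phi'(z)=\min\{4z^2,1\}$. Direct substitution gives
$$\alpha+\frac{9u}x-\gamma\beta=\rho(x)+\frac{9U(x)}x-x\Phi(\zeta)+\int_\eta^yJ\,dt,$$
where
$$J=b\big(10\Phi(z)-z\big)-\omega(z)\Big(\frac at-bz\Big)\ge b\big(10\Phi(z)-z\big)-\frac{\omega(z)}t .$$
By (8) and $\omega(z)-\omega(\zeta)\le8\min\{z,\frac12\}(z-\zeta)$,
$$\frac{\omega(z)-\omega(\zeta)}t\le\frac{16}3\,b\min\Big\{z,\frac12\Big\}\le b\big(10\Phi(z)-z\big).$$
Thus $J\ge-4\zeta^2/t$. This settles $x\le1$, where $\zeta=0$.

For $x>1$, we use
$$\frac Ux=\log x-\zeta,\qquad \log x\ge\zeta+\frac{\zeta^2}2,\qquad x\Phi(\zeta)\le x\zeta=\zeta+\zeta^2+x\zeta^3.$$
They give
$$\alpha+\frac{9u}x-\gamma\beta\ \ge\ 10\log x-9\zeta-x\zeta-4\zeta^2(1-\zeta)\ \ge\ (4-x)\zeta^3\ \ge\ 0 .$$
Since $n-1\ge9$, condition (2) holds. ∎

### Proof of Theorem 4

Write $c=1-\log L>0$, so that $Q=c+a\log x+b\log y$. Put $t=x/y$, $\lambda=at+b$ and $N=\min\{y,1+\gamma\}$. Equation (4) becomes
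$$\eta'=\frac Q{\lambda(\lambda N-t)} .\tag{9}$$

*Step 1: a balanced $y_1$ exists.* Consider the compact set $\{x\ge x_1,\ y\ge y_1,\ x\le y,\ Q\le1\}$. On this set the right side of (9) is Lipschitz, and it is positive except at the starting point. The solution therefore increases until it meets the diagonal or the curve $Q=1$. These two curves intersect at $(L,L)$.

Let $\mathcal A$ be the set of $y_1$ for which the diagonal is met strictly first. Let $\mathcal B$ be the set for which $Q=1$ is met strictly first. Any $y_1$ outside both sets is balanced. Since $(1,1+\gamma)$ is connected, it suffices to show that both sets are open and nonempty.

The set $\mathcal B$ is open because $Q$ has positive derivative along solutions. It contains all $y_1$ near $1+\gamma$, since then $Q\le1$ forces $x\le x_1e^{1/a}<1<y$.

The set $\mathcal A$ is open provided that the first meeting with the diagonal is transversal. At that point $\eta'=Q/(N-1)$. Suppose that $\eta'=1$. Since $Q<1\le\gamma$, we must have $N=y<1+\gamma$. Then
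$$\eta''=\frac d{dx}\,\frac{c+\log x}{x-1}=-\frac1x<0 .$$
This forces $\eta(x)<x$ just before the meeting, a contradiction.

Finally, let $y_1$ be close to one, so that $c+\log y\le1/2$ for $y\le3/2$. While $y\le3/2$ and $t\le1$,
$$Q\le(c+\log y)(1+2a\log t)\le(c+\log y)\,t^{2a}\le(c+\log y)\lambda^2<1 .$$
Also $\lambda N-t\ge\lambda(y-1)$. Hence $dx/dy\ge(y-1)/(c+\log y)$. If the solution reached $y=3/2$ without crossing the diagonal, we would have
$$\frac32\ge x_1+\int_{y_1}^{3/2}\frac{y-1}{c+\log y}\,dy .$$
As $y_1\downarrow1$, the right side tends to $1+\int_1^{3/2}\frac{y-1}{\log y}\,dy>\frac32$. So $\mathcal A$ contains all $y_1$ near one.

Fix a balanced $y_1$, rescale to $A=L$, and take the pair $(\alpha,\beta)$ of Section 4.2.

*Step 2: $R=(W-1)^+$.* Along the curve we have $\ell p=xQ$. Differentiating this identity and using $\psi'=bN/y$ and (4) gives
$$\ell F'+bp\eta'-a=\frac{byQ}\ell-\frac by(\ell N-x)\,\eta'=0 .\tag{10}$$
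By Lemma 3, $R=\ell-1=W-1$ on $\mathcal P$, and $R$ is continuous on entering $\mathcal S$. On $\mathcal S$, we have $x\,\partial_x\alpha=\partial_xW$. Elsewhere the claim holds by construction.

*Step 3: the lower bound.* We construct a measure μ under which $(\alpha,\beta)$ maximizes expected revenue. Define $g>0$ on $[y_1,L]$ by
$$\frac{yg'(y)}{g(y)}=\frac{by-a\xi(y)}{by+a\xi(y)},\qquad g(L)=1 .$$
On $\mathcal P$, put
$$H_1=-\partial_y\frac g\ell,\qquad H_2=-\partial_x\frac g\ell=\frac{ag}{\ell^2},\qquad \nu=\partial_x\partial_y\frac g\ell=\frac{aH_1+bH_2}\ell .$$
Since $x\le\xi(y)$ on $\mathcal P$,
$$yH_1-xH_2=\frac g\ell\Big(\frac{by-ax}{by+ax}-\frac{by-a\xi}{by+a\xi}\Big)\ge0,\tag{11}$$
with equality at $x=\xi(y)$. In particular, $\nu>0$. Let
$$h(y)=\xi H_1(\xi,y)=\frac{a\,g\,\xi^2}{y\,(a\xi+by)^2}.$$
Along the curve, $d\log(y^2h)=\frac{2by}{\xi\ell}\,d\xi$. So $y^2h(y)$ is non-decreasing.

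Let μ be the finite measure with the following parts:

- density ν on $\mathcal P$, and density $\nu=h(y)/x^2$ on $\mathcal S$;
- line density $a/\ell^2$ on the part of the edge $y=L$ that lies in $\mathcal P$;
- line density $h(y)/L$ on the edge $x=L$, for $y_1<y<L$;
- an atom of mass $1/L$ at $(L,L)$.

At an interior point of $\mathcal P$, $H_1$ is the integral of ν to the right of the point plus the right-edge density. Likewise, $H_2$ is the integral of ν above the point plus the top-edge density. Use these descriptions to define $H_1$ and $H_2$ on the whole interior of the square, with $\nu=0$ off $\mathcal P\cup\mathcal S$. On $\mathcal S$ we then have $H_1=h/x$. The monotonicity of $y^2h$ also gives, with $\eta=\eta(x)$,
$$x^2H_2=\eta\,h(\eta)+\int_y^\eta h(s)\,ds\ \ge\ yh(y).\tag{12}$$

By Fubini's theorem, the μ-integral of the revenue of any pair $(\tilde\alpha,\tilde\beta)$ is a sum of interior, edge and corner integrals of a linear form $c_1\tilde\alpha+c_2\tilde\beta$. In the interior, $c_1=x\nu-H_1$ and $c_2=y\nu-H_2$.

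The rules of Lemma 2(ii) take values in the triangle with vertices $(0,0)$, $(1,0)$ and $(a,b)$. We check that, at each point, the value of the form at $(\alpha,\beta)$ equals its maximum over this triangle.

- In the interior of $\mathcal P$, we have $ac_1+bc_2=0$, and $c_1=b(xH_2-yH_1)/\ell\le0$ by (11). The maximum is zero, and every multiple of $(a,b)$ gives this value.
- On the top edge of $\mathcal P$, the mass to the right of a point is $1/\ell$. So $(c_1,c_2)=(-bL,aL)/\ell^2$, and the same conclusion holds.
- In the interior of $\mathcal S$, we have $c_1=0$, and $c_2\le0$ by (12). Here $\beta=0$.
- On the right edge of $\mathcal S$ and at the corner, $c_1\ge\max\{c_2,0\}$. Here $(\alpha,\beta)=(1,0)$.
- Everywhere else, $c_1,c_2\le0$ and $\beta=0$. Also $\alpha=0$, except on the rows $y\le y_1$, where $c_1=0$.

Every rule from Lemma 2(ii) therefore satisfies
$$\int\tilde R\,d\mu\le\int R\,d\mu=\int(W-1)\,d\mu.$$
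Hence $\mathrm{REG}^\star\ge1$. This step has not used the feasibility of $(\alpha,\beta)$.

*Step 4: feasibility.* Step 3 and Corollary 1 give $1\le Le^{-0.925}$, that is, $c\le0.075$. Now $c$ is the relative entropy of $(a,b)$ with respect to $(ax_1,by_1)$. Pinsker's inequality $c\ge2(a-ax_1)^2$ gives $ax_1\ge a-0.2$. Since $a\ge1/2$, it follows that $4a^2x_1\ge3/5$.

We show that $F'\ge0$. By (10), this amounts to $bp\eta'\le a$ along the curve. Using (9), $p=tQ/\lambda$ and $\lambda^2\ge4abt$, it suffices to prove
$$Q^2\le4a^2(\lambda N-t).$$
If $N=1+\gamma$, this holds because $\lambda N-t=1+(\gamma-1)t\ge1$ and $Q\le1$. If $N=y$, then $y_1>x_1$, the AM–GM inequality and $0\le Q\le1$ give
$$\lambda N-t\ \ge\ \ell-1\ \ge\ x_1\Big(\frac{ax}{x_1}+\frac{by}{y_1}-1\Big)\ \ge\ x_1(e^Q-1)\ \ge\ \frac53x_1Q^2 .$$
Together with $4a^2x_1\ge3/5$, this proves the inequality.

Thus $p$ is non-decreasing in both variables, and $0\le p\le p(L,L)=1$ on $\mathcal P$. On entering $\mathcal S$, α jumps up from $ap$ to $\ell p/x$, and it then increases to one.

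For $y\le y_1$, α increases in $x$ to
$$\frac{L-1}L+\int_0^L\frac{(W(s,y)-1)^+}{s^2}\,ds .$$
This quantity is non-decreasing in $y$ and equals $Q(L,L)=1$ at $y=y_1$.

So $(\alpha,\beta)$ is a rule satisfying (2), and by Step 2 its regret is at most one. Undoing the rescaling gives $\mathrm{REG}^\star=A/L$. ∎
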